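\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\PM}{{\rm PM}}
\newcommand{\md}{{\rm md}}
\newcommand{\met}{{\rm met}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\epsilon}

\title{The H\"older exponent and the modulus of continuity of core entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao and Tiozzo proved that the core entropy $h$ is continuous on the space of primitive majors of degree $d$. We compute its H\"older exponent at every point of this space. It equals $h/(k\log d)$, where $k$ is the size of the largest Jordan block at the leading eigenvalue of Thurston's algorithm, and $k$ takes exactly the values $1,\dots,d-1$. We also prove that $h$ is locally H\"older continuous where it is positive, and that its global modulus of continuity has exact order $(\log\log\frac1\eps)^2/\log\frac1\eps$.
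\end{abstract}

\maketitle

\section{Introduction}

The \emph{core entropy} of a postcritically finite polynomial is the topological entropy of its action on the Hubbard tree. W.~Thurston gave an algorithm which computes it from finitely many angles, and he organized such angle data, in degree $d$, into the metric space $(\PM(d),\md)$ of \emph{primitive majors} \cite{Th}. Gao and Tiozzo \cite[Theorem 1.1]{GT} proved that the output of the algorithm extends from the rational majors to a continuous function $h$ on $\PM(d)$.

In this paper we determine how regular this function is. Set
$$\osc(m,\eps):=\sup\{|h(m')-h(m)| : \md(m,m')\le\eps\},$$
and let the \emph{H\"older exponent} $\alpha(m)$ be the supremum of the $\gamma\ge0$ for which $\osc(m,\eps)=O(\eps^\gamma)$. It had been conjectured that $\alpha(m)=h(m)/\log d$. Kewarth \cite{Ke} recently proved this for the restriction of $h$ to the unicritical stratum, and found a cubic major at which it fails.

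To state the general formula, we regard Thurston's algorithm as a positive operator $L_m$ on functions of pairs of angles (Section \ref{S:op}). If $h(m)>0$, then $e^{h(m)}$ is an isolated eigenvalue of $L_m$ of finite algebraic multiplicity $\mu(m)$. Let $k(m)\le\mu(m)$ be its \emph{index}, the size of its largest Jordan block. For rational $m$, both numbers can be read off from Thurston's finite matrix. If $h(m)=0$ we put $k(m)=1$.

\begin{theorem}\label{T:exp}
For every $d\ge2$ and every $m\in\PM(d)$,
$$\alpha(m)=\lim_{\eps\to0}\frac{\log\osc(m,\eps)}{\log\eps}=\frac{h(m)}{k(m)\log d}.$$
The integer $k(m)$ is at most the number of leaves of $m$, and each of the values $1,\dots,d-1$ is attained at a rational major of entropy $\log2$.
\end{theorem}

The second result compares any two majors in a neighbourhood of $m$.

\begin{theorem}\label{T:loc}
Let $m\in\PM(d)$ have $s$ leaves, and let $h(m)>0$. For each $\gamma<h(m)/(\mu(m)\log d)$, the function $h$ is $\gamma$-H\"older continuous on a neighbourhood of $m$ in $\PM(d)$. Moreover $\mu(m)\le2s-1$. The set $\{h>0,\ \mu=1\}$ is open and dense in $\PM(d)$, and it contains almost every major of positive entropy in each stratum.
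\end{theorem}

Thus the conjectured exponent is correct generically. H\"older continuity fails at majors of zero entropy, and our last result gives the optimal substitute.

\begin{theorem}\label{T:mod}
For each $d\ge2$ there are $c,C>0$ such that, for all small $\eps$,
$$c\,\frac{(\log\log\frac1\eps)^2}{\log\frac1\eps}\ \le\ \sup_{m\in\PM(d)}\osc(m,\eps)\ \le\ C\,\frac{(\log\log\frac1\eps)^2}{\log\frac1\eps}.$$
The lower bound is achieved at a single major, of Feigenbaum type.
\end{theorem}

We do not use the continuity theorem of \cite{GT}; it follows from the proof of Theorem \ref{T:mod}.

\subsection{History}
Continuity of core entropy in degree two is due to Tiozzo \cite{Ti1} and to Dudko and Schleicher \cite{DS}. A relation between the entropy and its H\"older exponent is predicted in \cite[Section 1.4]{GT} and stated as a conjecture in \cite{HS}. Jung \cite{Ju} found supporting asymptotics at rational angles, and Tiozzo \cite{Ti2} proved the relation for real quadratic maps. Hassler and Schleicher \cite{HS} proved the lower bound on the exponent for a large class of non-recurrent quadratic angles. They also discuss the failure of H\"older continuity at zero entropy.

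The closest work is \cite{Ke}, where $\alpha$ is called the local H\"older exponent. Our lower bound for $\osc$ uses only perturbations within the stratum of $m$. Hence Theorem \ref{T:exp} contains both the unicritical theorem and the existence of a counterexample from \cite{Ke}. To our knowledge, neither H\"older continuity at general multicritical majors nor a global modulus of continuity was known.

In another direction, Gao \cite{Ga2} has extended the second theorem of \cite{GT}, on dependence on the coefficients, to all polynomials. We are concerned only with the combinatorial parameter space.

\subsection{The techniques}
We replace the spectral determinant of \cite{Ti1,GT} by the resolvent of $L_m$, and use throughout that $L_m$ preserves the cone of pseudometrics on the circle. Let $\lambda=e^{h(m)}$.
\begin{enumerate}
\item We prove that $\|L_m^n\|\le e^{C\log^2n}\lambda^n$, with $C$ independent of $m$. The reason is that the closest returns of a critical orbit up to time $n$ occupy only $O(\log n)$ scales.
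\item We show that a perturbation of size $d^{-n}$ acts on the resolvent like an operator of norm about $\lambda^{-n}$. It therefore moves a pole of order $k$ by at most about $\lambda^{-n/k}$.
\item We show that the pole does move this much, by placing all critical values behind short precritical leaves and then pulling them back to these leaves.
\item We bound $k$ and $\mu$ by studying the nested cycles on which eigenfunctions vanish.
\end{enumerate}
Step (2) is in the spirit of Keller and Liverani \cite{KL}. The order of the pole appears in a lower bound for H\"older exponents in the work of Bandtlow and Rugh \cite{BR} on interval maps with holes. In step (4), the use of the triangle inequality and of a shortest pair is the multicritical version of Kewarth's argument for the simplicity of the entropy root \cite{Ke}.

\subsection{Stratification}
The \emph{strata} of $\PM(d)$ are obtained by prescribing the numbers of vertices of the leaves. Each is locally parametrized by the critical values, and ``almost every'' refers to Lebesgue measure in these coordinates. On the unicritical stratum $k=\mu=1$. The first example with $k=2$ occurs in the generic cubic stratum:
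$$m=\{\{1/9,\,4/9\},\ \{16/27,\,25/27\}\},\qquad h(m)=\log2,\qquad \alpha(m)=\frac{\log2}{2\log3}.$$
By Theorems \ref{T:exp} and \ref{T:loc}, the supremum of the exponents valid on a whole neighbourhood of $m$ lies between $h/(\mu\log d)$ and $h/(k\log d)$. We do not settle the following.

\medskip\noindent\textbf{Question.} What is this supremum when $k(m)<\mu(m)$? Is $\mu(m)$ always at most the number of leaves?

\subsection{Structure of the paper}
Section \ref{S:op} introduces the operator. Section \ref{S:growth} contains the uniform growth bound, from which Theorem \ref{T:mod} is deduced in Section \ref{S:mod}. In Section \ref{S:mult} we bound the index and the multiplicity. Theorems \ref{T:loc} and \ref{T:exp} are proved in Sections \ref{S:res} and \ref{S:low}. Constants $c,C>0$ may change from line to line. They depend only on $d$ until Proposition \ref{P:res}, and afterwards also on $m$.

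\section{Thurston's algorithm as an operator}\label{S:op}

\subsection{Primitive majors}
Let $\T=\mathbb R/\mathbb Z$, with distance $|x-y|$, and let $\tau(x)=dx$. A \emph{primitive major} is a set $m=\{\ell_1,\dots,\ell_s\}$ of pairwise disjoint chords or ideal polygons in the closed disk, called \emph{leaves}, such that $\tau$ is constant on the vertices of each leaf and $\sum(\#\ell_i-1)=d-1$. Here we identify a leaf with its set of vertices. The points $v_i=\tau(\ell_i)$ are the \emph{critical values}. Put
$$\PP_n=\{\tau^rv_i: 0\le r<n,\ 1\le i\le s\},\qquad \PP=\bigcup_n\PP_n .$$
A leaf $\ell$ \emph{separates} two points if they lie in different components of $\T\setminus\ell$.

Collapsing each leaf to a point turns $\T$ into a metric graph. Let $\met(m)$ be the pullback of its path metric to $\T$. Then $\md(m,m')=\sup|\met(m)-\met(m')|$.

For small $u\in\mathbb R^s$, the \emph{translate} $m_u=\{\ell_i+u_i/d\}$ is a primitive major with critical values $v_i+u_i$. A shortest path passes through each collapsed leaf at most once, so
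$$\md(m_u,m_{u'})\le2\max_i|u_i-u_i'|.$$
In particular, rational majors are dense.

The leaves cut the disk into $d$ components, and each meets $\T$ in an open set of length $1/d$ \cite[Lemma 4.2]{Ga1}. We call these open sets \emph{regions}. For a region $U$, the map $\tau|_U$ extends to a continuous monotone map $\pi_U:\T\to\T$ of degree one, equal to a critical value on each component of $\T\setminus U$. For a word $w=U_1\dots U_n$, put $\pi_w=\pi_{U_n}\circ\dots\circ\pi_{U_1}$. This map equals $\tau^n$ on the \emph{cylinder} $U_w=\bigcap_j\tau^{1-j}(U_j)$, which has length $d^{-n}$. It is constant on each arc disjoint from $U_w$.

\subsection{The operator}
Let $\BB$ be the space of bounded symmetric functions on $\T^2$ which vanish on the diagonal, with the sup norm. Let $\one\in\BB$ be the function equal to $1$ off the diagonal. Define $L=L_m$ by
$$L\phi(x,y)=\sum_U\phi(\pi_Ux,\pi_Uy),$$
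and let $\lambda=\lambda(m)$ be its spectral radius. If $\ell_{i_1},\dots,\ell_{i_r}$ are the leaves separating $x$ from $y$, in order, then
\begin{equation}\label{E:chain}
L\phi(x,y)=\phi(\tau x,v_{i_1})+\phi(v_{i_1},v_{i_2})+\dots+\phi(v_{i_r},\tau y).
\end{equation}
The $r+1\le d$ pairs on the right are the \emph{children} of $(x,y)$. Iterating, we obtain the \emph{pieces at time $n$}, which form a \emph{chain} from $\tau^nx$ to $\tau^ny$. A leaf \emph{cuts at time $r$} if it separates a piece at time $r$. Each inner point of the chain at time $n$ has the form $\tau^{n-r-1}v_i$, and comes from a cut by $\ell_i$ at a time $r<n$.

The next lemma is immediate from these descriptions.

\begin{lemma}\label{L:basic}
\begin{enumerate}
\item $L$ is positive, $\|L^n\|=\|L^n\one\|$, and $1\le\lambda\le d$.
\item If $\rho$ is a pseudometric, so is $L\rho$, and $\rho(\tau x,\tau y)\le L\rho(x,y)$.
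\item $L\phi$ vanishes on pairs of vertices of one leaf. If $\ell$ separates $x,y$ and $c\in\ell$, then $L\phi(x,y)=L\phi(x,c)+L\phi(c,y)$.
\item If $\phi$ vanishes on $\PP_n^2$, then $\|L^n\phi\|\le2\|\phi\|$.
\end{enumerate}
\end{lemma}

By (4), each $L^n$ is within distance $2$ of an operator of finite rank. So the essential spectral radius is at most $1$ \cite{Nu}: for $|z|>1$ the operator $z-L$ is Fredholm of index zero, and the spectrum there consists of isolated eigenvalues of finite multiplicity.

Write $R(z)=(z-L)^{-1}$. For real $z>\lambda$, the operator $R(z)=\sum z^{-n-1}L^n$ is positive and decreasing in $z$. By positivity $\lambda$ belongs to the spectrum. If $\lambda>1$, it is a pole of $R$ of order $k=k(m)$, whose spectral projection $\Pi$ has rank $\mu=\mu(m)$. The operator
\begin{equation}\label{E:P}
P:=(L-\lambda)^{k-1}\Pi=\lim_{z\downarrow\lambda}(z-\lambda)^kR(z)
\end{equation}
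is positive and nonzero, and $PL=LP=\lambda P$. An \emph{eigenmetric} is a pseudometric $\rho$ with $L\rho=\lambda\rho$ and $\|\rho\|=1$. For example, $P\one/\|P\one\|$ is one.

If $m$ is rational, then $\PP$ is finite. By \eqref{E:chain}, $L$ acts on restrictions to $\PP^2$ by the transpose of Thurston's matrix \cite[Section 3.3]{GT}. By Lemma \ref{L:basic}(4), the two operators have the same eigenvalues and Jordan blocks outside the closed unit disk. Hence $\log\lambda(m)=h(m)$ for rational $m$. Proposition \ref{P:mod} will show that $\log\lambda$ is continuous, so it is the function $h$ of \cite{GT}.

\subsection{Short arcs and nearby majors}
Objects attached to majors $m',m''$ carry primes. For $\phi\in\BB$ put
$$\omega_\phi(\delta)=\sup\{|\phi(x,y)-\phi(x',y)| : |x-x'|\le\delta,\ y\in\T\}.$$

\begin{lemma}\label{L:short}
If $|x-x'|\le d^{-n}$, then $L^n\one(x,x')\le dn+1$. Consequently $\omega_{L^n\phi}(\delta)\le(dn+1)\,\omega_\phi(d^n\delta)$ for $\delta\le d^{-n}$.
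\end{lemma}

\begin{proof}
Let $I$ be the short open arc between $x$ and $x'$. For $r<n$, the arc $\tau^rI$ has length at most $1/d$, so it contains at most one vertex of each leaf. Thus $I$ meets at most $dn+1$ cylinders of words $w$ of length $n$, and $\pi_wx=\pi_wx'$ for all other $w$. Both claims follow, since $\pi_w$ is $d^n$-Lipschitz.
\end{proof}

In particular, eigenmetrics are continuous.

\begin{lemma}\label{L:near}
If $\eps=\md(m,m')$ is small, there is a bijection $U\mapsto U'$ between the regions of $m$ and of $m'$ with $\sup|\pi_U-\pi_{U'}|\le C\eps$. Consequently $\|(L'-L)\phi\|\le C\omega_\phi(\eps)$, and
\begin{equation}\label{E:DL}
\|(L'-L)L^n\|,\ \|(L'-L)L'^n\|\le Cn\qquad\text{if }\eps\le d^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the set of $a\in U$ such that $|\tau a-v_i'|>d\eps$ for all $i$. Then $U\setminus G$ has length at most $2d\eps$, and $G$ contains no vertex of $m'$.

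Suppose a leaf of $m'$ separates $a,b\in G$. It has vertices $p,q$ in different components of $\T\setminus\{a,b\}$, and $\met(m)(p,q)\le\eps$. No leaf of $m$ separates $a$ from $b$, so in the graph of $m$ every path from $p$ to $q$ passes through $a$ or $b$. Say $\met(m)(p,a)\le\eps$. The map $\tau$ is $d$-Lipschitz on this graph, so $|\tau p-\tau a|\le d\eps$, a contradiction.

Hence $G$ lies in a single region $U'$ of $m'$. Since all regions have length $1/d$, the map $U\mapsto U'$ is a bijection and $U\triangle U'$ has length at most $4d\eps$. The difference $\pi_U-\pi_{U'}$ vanishes on $G$ and has derivative $d(1_U-1_{U'})$, which gives the first claim. The others follow from the subadditivity of $\omega_\phi$ and Lemma \ref{L:short}.
\end{proof}

\section{A uniform bound on the growth}\label{S:growth}

\begin{proposition}\label{P:growth}
For all $m\in\PM(d)$ and $n\ge2$ we have $\|L^n\|\le e^{C\log^2n}\lambda^n$.
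\end{proposition}

We may assume $n$ is large. Throughout this section put
$$z=e^{1/n}\lambda,\qquad \rho=\sum_{j\ge1}z^{-j}L^j\one,\qquad B=2d^d,\qquad K=n^4 .$$
Since $\|L^n\|\le e\lambda^n\|\rho\|$, it suffices to bound $\|\rho\|$. Let $N$ be the least integer with $M:=z^N\ge2B$. Then $N\le Cn$ and $M\le C$.

The pseudometric $\rho=z^{-1}L(\one+\rho)$ has the properties in Lemma \ref{L:basic}(3), and
\begin{equation}\label{E:almost}
L\rho\le z\rho\le L\rho+d,\qquad \rho(\tau^rx,\tau^ry)\le M\rho(x,y)\quad(0\le r\le N).
\end{equation}
In this section, lengths are measured with $\rho$. Choose $c_i\in\ell_i$ and put $\delta_{il}(r)=\rho(\tau^rc_i,c_l)$.

\subsection{A gap in the scales of returns}

\begin{lemma}\label{L:gap}
There is $b$ with $1\le b\le K^{C\log n}$ such that, with $A=Kb$, each leaf $\ell_i$ is of one of the following types:
\begin{enumerate}
\item \emph{non-recurrent}: $\delta_{ii}(r)>A$ for $1\le r\le N$;
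\item \emph{recurrent}: $\delta_{il}(r)\notin(b,A]$ for all $l$ and all $0\le r\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\ge0$, let $p_i(q)$ be the least $r\in[1,N]$ with $\delta_{ii}(r)\le K^q$, or $\infty$ if there is none. It is non-increasing in $q$. If $\infty>p_i(q)>p_i(q+1)$, then by \eqref{E:almost}
$$\delta_{ii}\big(p_i(q)-p_i(q+1)\big)\le MK^{q+1}+K^q\le K^{q+2}.$$
So $p_i(q)\ge p_i(q+1)+p_i(q+2)\ge2p_i(q+2)$. Therefore $p_i$ changes value at most $C\log n$ times. There is then $q_0\le C\log n$ such that all the $p_i$ are constant on $[q_0,q_1]$, where $q_1=q_0+3d^2+5$.

Suppose that the constant value $p$ of $p_i$ is finite. Then
\begin{equation}\label{E:modp}
\rho(\tau^rc_i,\tau^{r\bmod p}c_i)\le NMK^{q_0}\le K^{q_0+1}\qquad(0\le r\le N).
\end{equation}
For $0\le r<r'<p$, applying $\tau^{p-r'}$ gives
$$K^{q_1}<\delta_{ii}(p-r'+r)\le M\rho(\tau^rc_i,\tau^{r'}c_i)+K^{q_0},$$
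so $\rho(\tau^rc_i,\tau^{r'}c_i)>2K^{q_1-1}$. Thus, for each $l$, at most one of the numbers $\delta_{il}(r)$ with $0\le r<p$ is at most $K^{q_1-1}$.

Over all such $i$ and all $l$, this gives at most $d^2$ numbers. Choose $q\in[q_0+1,q_1-4]$ so that none of them lies in $(K^q,K^{q+3}]$, and put $b=K^{q+1}$. By \eqref{E:modp}, the leaves with $p_i<\infty$ satisfy (2). The others satisfy (1).
\end{proof}

\subsection{Discarding short pieces}
We follow the pieces of a pair $(x,y)$ up to time $N$. We are allowed to \emph{discard} a piece of length at most $2Mb$, and then we no longer follow its descendants. The other pieces that we meet are \emph{kept}.

\begin{lemma}\label{L:discard}
One can arrange that at most $B'$ pieces are kept at each time, where $B'=B$ if $\rho(x,y)\le A/M$, and $B'=CN\rho(x,y)/A$ otherwise.
\end{lemma}

\begin{proof}
Suppose $\rho(x,y)\le A/M$. Up to time $N$, the whole chain has length at most $A$. Inserting a vertex of a cutting leaf in the chain does not change its length. Hence, if $\ell_i$ cuts at time $r$ and $\ell_l$ cuts at time $r'>r$, then $\delta_{il}(r'-r)\le A$. In particular, each non-recurrent leaf cuts at no more than one time. If no recurrent leaf cuts, there are at most $d^s$ pieces at each time, and we are done.

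Otherwise let $r_0$ be the first time at which a recurrent leaf $\ell_i$ cuts. There are at most $d^s$ pieces at time $r_0+1$. If $\ell_l$ cuts at a time $r'>r_0$, then $\delta_{il}(r'-r_0)\le b$. So at a time $r\le N$, every point of the chain coming from a cut after time $r_0$ is within $Mb$ of $\tau^{r-r_0}c_i$. Among the descendants of each piece at time $r_0+1$, we can therefore discard all but the first and the last.

Now suppose $\rho(x,y)>A/M$, and call a piece \emph{long} if its length exceeds $A/M$. At each time there are at most $M^2\rho(x,y)/A$ long pieces. So the long pieces have at most $dNM^2\rho(x,y)/A$ children in total. Whenever a kept long piece has a child which is not long, apply the first case to that child.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:growth}]
Put $a=6dBNMb$ and $\phi=\max(\rho-a,0)$. Give a piece at time $r$ the weight $z^{-r}$ times its length. By \eqref{E:almost}, replacing a piece by its children loses weight at most $d$. At most $B'N$ replacements are made, and at most $dB'N$ pieces are discarded. Summing over the pieces kept at time $N$, we get
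$$z^{-N}L^N\phi(x,y)\ge\rho(x,y)-B'N(d+2dMb)-\frac{B'a}{M}\ge\rho(x,y)-\frac{B'}{B}\,a .$$
If $\rho(x,y)\le A/M$, the right side is $\rho(x,y)-a$. Otherwise it is at least $(1-CN^2/K)\rho(x,y)$. In both cases
$$z^{-N}L^N\phi\ge(1-Cn^{-2})\,\phi .$$
If $\phi\ne0$, this implies $e^{-1/n}\ge(\lambda/z)^N\ge1-Cn^{-2}$, which is false for large $n$. Hence $\|\rho\|\le a\le e^{C\log^2n}$.
\end{proof}

\section{The modulus of continuity of core entropy}\label{S:mod}

\subsection{The upper bound}

\begin{proposition}\label{P:mod}
If $n\ge2$ and $\md(m,m')\le d^{-n}$, then
$$|\log\lambda'-\log\lambda|\le C\,\frac{\log^2n}{n},\qquad \|L'^j\|\le e^{C\log^2n}\lambda^j\quad(0\le j\le n).$$
\end{proposition}

\begin{proof}
The second estimate follows from the first and Proposition \ref{P:growth}. For the first, we may assume that $n$ is large and, after changing $n$ by a bounded factor, that $\md(m,m')\le d^{-3n}$. By Lemma \ref{L:near}, corresponding words of length at most $n$ satisfy $\sup|\pi_w-\pi_{w'}|<d^{-n}/2$.

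Call a pair \emph{wide} if its points are more than $d^{-n}$ apart. Each wide piece for $m'$ at time $j\le n$ corresponds to a non-degenerate piece for $m$, so there are at most $\|L^j\|$ of them. A piece at time $n$ which is not wide is equal to, or descends from, a non-wide pair which is either the initial pair or a child of a wide piece. By Lemma \ref{L:short} and Proposition \ref{P:growth},
$$\lambda'^n\le\|L'^n\|\le(dn+1)\Big(1+d\sum_{j\le n}\|L^j\|\Big)\le e^{C\log^2n}\lambda^n .$$
Now exchange $m$ and $m'$.
\end{proof}

From now on we write $h=\log\lambda$.

\subsection{Majors of zero entropy}
For $z>\lambda$, the function $\rho=R(z)\one$ is a metric with $L\rho\le z\rho$. Hence $\rho(\tau x,\tau y)\le z\rho(x,y)$. We use this to bound entropy from below.

\begin{lemma}\label{L:zero}
For every $m$ and all large $n$, there is a translate $m'$ with $\md(m,m')\le2d^{-n}$ and $h(m')\ge\log2/(n+1)$.
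\end{lemma}

\begin{proof}
Let $a$ be the first vertex of $\ell_1$ in $[0,1)$, and choose a $d$-adic rational $y\in(a,a+1/d)$. Translate only $\ell_1$, with $0<u_1\le d^{-n}$, so that $\tau^nv_1'=y$. For large $n$, the new leaf separates $0$ from $y$, and $\tau^{n+1}y=0$. If $z>\lambda'$ and $\rho=R'(z)\one$, then
$$z\rho(0,y)\ge\rho(0,v_1')+\rho(v_1',\tau y)\ge2z^{-n}\rho(0,y).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mod}]
The upper bound is Proposition \ref{P:mod}. For the lower bound, let $t=t_0t_1t_2\ldots=0110\ldots$ be the Thue--Morse sequence, the fixed point of the substitution $0\mapsto01$, $1\mapsto10$. Let $v$ be the angle with base $d$ digits $t$. Let $m$ consist of $\ell_1=\{v/d,(1+v)/d\}$ and, if $d\ge3$, the leaf $\{2/d,\dots,(d-1)/d,0\}$. Put $x_j=\tau^{j-1}v$. The second leaf separates no two of the $x_j$.

\emph{The itinerary.} For $j\ge1$, the sequence $t_jt_{j+1}\ldots$ is lexicographically smaller than $t$ exactly when $t_j=0$, and the comparison is decided within $3j$ digits. This is clear if $t_j=1$. If $t_j=0$ and $j$ is odd, the sequence begins with $001$ or $010$. The case of even $j$ reduces to $j/2$ by the substitution, which preserves order.

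It follows that $x_j\in(v/d,(1+v)/d)$ if and only if $t_{j-1}\ne t_j$, that is, if and only if the $2$-adic valuation of $j$ is even. So the pair $e_a=\{x_1,x_{1+2^a}\}$ is first cut at time $2^a-1$, and
\begin{equation}\label{E:cascade}
L^{2^a}\phi(e_a)=\phi(e_a)+\phi(e_{a+1}).
\end{equation}

\emph{The entropy of $m$ is zero.} Otherwise there is an eigenmetric $\rho$, and $\rho(e_{a+1})=(\lambda^{2^a}-1)\rho(e_a)$. As $\rho$ is bounded, $\rho(e_0)=0$, so $\rho$ vanishes on all pairs $(x_i,x_j)$. If $d\ge3$, this gives $L\rho(0,x_1)=\rho(0,x_1)$, so $\rho(0,x_j)=0$ too. Thus $\rho$ vanishes on $\PP^2$, which contradicts Lemma \ref{L:basic}(4).

\emph{The perturbation.} Let $n=2^q$. Let $v'$ be the periodic angle whose digits repeat the first $5n-1$ digits of $t$, and let $m'$ be obtained by translating $\ell_1$ so that its critical value is $v'$. Then $\md(m,m')\le2d^{1-5n}$. The points $x'_j$ with $j\le n$ have the same itinerary as before, so \eqref{E:cascade} holds for $m'$ when $a<q$.

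Let $z=e^\theta>\lambda'$ and $\rho=R'(z)\one$. Then
$$\rho(e_q')\le\rho(e_0')\prod_{a<q}(z^{2^a}-1)\le\rho(e_0')\,z^n\theta^q2^{q(q-1)/2}.$$
On the other hand $x'_2=x'_{1+5n}$, so the triangle inequality gives $0<\rho(e_0')\le5z^{4n}\rho(e_q')$. Therefore
$$5e^{5n\theta}\theta^q2^{q(q-1)/2}\ge1 .$$
For $\theta=q^2/(20n)$, the logarithm of the left side is $(\frac14-\frac12\log2+o(1))q^2$, which is negative for large $q$. Hence $h(m')\ge q^2/(20n)$. Given $\eps$, take the least $n=2^q$ with $2d^{1-5n}\le\eps$.
\end{proof}

\section{The index and multiplicity of the leading eigenvalue}\label{S:mult}

In this section $\lambda=\lambda(m)>1$.

\subsection{Cycles}
Call a symmetric set of pairs $Z$ \emph{invariant} if it contains the non-degenerate children of its elements. Then $L$ acts on the bounded symmetric functions on $Z$ which vanish on the diagonal. If $Z'\subset Z$ is also invariant, $L$ acts on the subspace of functions vanishing on $Z'$, which we call the \emph{layer} $Z\setminus Z'$.

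These operators are positive, with spectral radius at most $\lambda$ and essential spectral radius at most $1$. The operator on $Z$ is block triangular. So the multiplicity of $\lambda$ on $Z$ is the sum of its multiplicities on $Z'$ and on the layer, and its index is at most the sum of the indices.

A \emph{cycle} of period $p$ is a family $S=(X_j)_{j\in\mathbb Z/p}$ of disjoint non-empty subsets of $\T$ such that:
\begin{enumerate}
\item $\tau X_j\subset X_{j+1}$;
\item every leaf which meets $X_j$, or separates two of its points, lies in $X_j$.
\end{enumerate}
The set $Z=\bigcup X_j^2$ is then invariant. Let $k(S)$ and $\mu(S)$ be the index and multiplicity of $\lambda$ on $Z$, both zero if it is not an eigenvalue.

\begin{lemma}\label{L:layer}
If $\mu(S)\ge1$, there is a nonzero $\rho\ge0$ on $Z$ with $L\rho=\lambda\rho$, which is a pseudometric on each $X_j$, and such that $\lambda$ has multiplicity one on the layer $Z\setminus Z'$, where $Z'=\{\rho=0\}$.
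\end{lemma}

\begin{proof}
Non-negative eigenfunctions exist, as in \eqref{E:P}, and their zero sets are invariant. Choose a nonzero one, $\rho$, for which the space $V$ of eigenfunctions vanishing on $Z'=\{\rho=0\}$ has the least dimension. Then every nonzero $\psi\ge0$ in $V$ is strictly positive on $Z\setminus Z'$.

Given three points of $\T$, at most one of the maps $\pi_U$ sends them to three distinct points. Indeed, if $\pi_U$ does, then any other region lies in a component of $\T\setminus U$ which contains at most one of the points. Consequently the supremum $D\ge0$ of $\rho(x,y)-\rho(x,y')-\rho(y',y)$, over triples in one $X_j$, satisfies $\lambda D\le D$. So $D=0$, and $\rho$ is a pseudometric.

Let $P_0$ be the operator \eqref{E:P} for the layer. It is a norm limit of polynomials in $L$, so it respects bounded pointwise convergence. For nonzero $\psi\ge0$ in $V$, we get
\begin{equation}\label{E:P0}
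P_0\min(\one,n\psi)\to\rho_1:=P_0\one\ne0\qquad(n\to\infty).
\end{equation}
In particular $P_0\psi\ne0$. If the index on the layer were at least $2$, then $P_0$ would annihilate all eigenfunctions. So the index is $1$, and $P_0$ is a projection onto $V$.

Each $\phi\in V$ satisfies $|\phi|\le\|\phi\|\rho_1$, so $\sup|\phi|/\rho_1$ is a norm on $V$. As $\dim V<\infty$, the convergence \eqref{E:P0} holds in this norm. Hence $n\psi\ge\rho_1/2$ for large $n$. If a real $\phi\in V$ were not a multiple of $\rho_1$, then $\psi=\phi-\inf(\phi/\rho_1)\rho_1$ would contradict this. So $\dim V=1$.
\end{proof}

\begin{proposition}\label{P:cycle}
Let $S$ be a cycle of period $p$ which contains $a$ leaves, and put $\kappa=p\log_2\lambda$. If $\mu(S)\ge1$, then
$$\kappa\le a,\qquad k(S)\le a+1-\lceil\kappa\rceil,\qquad\mu(S)\le2a-\lceil\kappa\rceil .$$
\end{proposition}

\begin{proof}
A pair in $Z$ has at most $2^a$ pieces at time $p$, which gives $\kappa\le a$. For the other bounds we use induction on $\mu(S)$. Take $\rho$ and $Z'$ from Lemma \ref{L:layer}.

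The set $Z'$ is an equivalence relation on $\bigcup X_j$, and $\tau$ maps classes into classes. By Lemma \ref{L:basic}(3), a leaf which meets a class or separates two of its points lies in that class. So the periodic orbits of classes which contain a leaf are cycles $S_1,\dots,S_b$. Their periods $p_i$ are multiples of $p$, and their numbers of leaves satisfy $\sum a_i\le a$. Put $\kappa_i=p_i\log_2\lambda\ge\kappa$.

Until it enters one of the $S_i$, the orbit of a class meets each leaf at most once. So the powers of $L$ are bounded on the layer formed by the pairs of $Z'$ outside the $S_i$. Therefore
$$\mu(S)=1+\sum_i\mu(S_i),\qquad k(S)\le1+\max_ik(S_i),$$
where an empty maximum is $0$.

\textbf{Claim.} If $a_i=a$, then $\lceil\kappa_i\rceil>\lceil\kappa\rceil$.

In this case, all inner points of the chains of pairs in $Z$ lie in classes of $S_i$. If $p_i=p$, each $X_j$ contains only one such class, so $\lambda^n\rho\le2\|\rho\|$ for all $n$, which is absurd. Hence $\kappa_i\ge2\kappa$.

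Among the points $x,y$ in distinct classes of $S_i$ inside one $X_j$, choose a pair with $\rho(x,y)=\delta>0$ minimal. Suppose $(\tau^rx,\tau^ry)$ is not separated by a leaf from a third class. Then the separating leaves in the class of $\tau^rx$ come before those in the class of $\tau^ry$, by Lemma \ref{L:basic}(3). So $\rho(\tau^{r+1}x,\tau^{r+1}y)=\lambda\rho(\tau^rx,\tau^ry)$.

Since $\rho(\tau^{p_i}x,\tau^{p_i}y)=\delta$, there is a first $r<p_i$ at which a leaf from a third class does separate. Then $\lambda^r\delta\ge2\delta$, so $\kappa_i>1$. Together with $\kappa_i\ge2\kappa$, this proves the claim.

Now omit the $S_i$ with $\mu(S_i)=0$. If none remains, then $k(S)=\mu(S)=1$, and the bounds follow from $1\le\lceil\kappa\rceil\le a$. Each remaining $S_i$ has $a_i<a$ or $\lceil\kappa_i\rceil>\lceil\kappa\rceil$. By induction this gives the bound on $k(S)$, and also the bound on $\mu(S)$ if only one $S_i$ remains. If at least two remain, then $\mu(S)\le1+2a-2\lceil\kappa\rceil\le2a-\lceil\kappa\rceil$.
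\end{proof}

\begin{corollary}\label{C:mult}
We have $k(m)\le s$ and $\mu(m)\le2s-1$. If every vertex of $m$ has a dense orbit under every iterate of $\tau$, then $\mu(m)=1$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{P:cycle} to the cycle $S=(\T)$. If $\mu(m)\ge2$, some $S_i$ occurs in its proof. A vertex $c$ in $S_i$ satisfies $\rho(c,\tau^{jp_i}c)=0$ for all $j$. Since $\rho$ is a nonzero continuous pseudometric on $\T$, the orbit of $c$ under $\tau^{p_i}$ is not dense.
\end{proof}

\subsection{Every index occurs}

\begin{example}\label{X:jordan}
Let $1\le k\le d-1$. Put $v_0=0$ and, for $1\le j\le k$,
$$v_j=\frac{j+v_{j-1}}d,\qquad\ell_j=\Big\{\frac{j-1+v_j}d,\ \frac{j+v_j}d\Big\}.$$
If $k<d-1$, add the leaf $\{(k+1)/d,\dots,(d-1)/d,0\}$. We have $0<v_1<\dots<v_k<1$. So the intervals spanned by $\ell_1,\dots,\ell_k$ are disjoint subsets of $(0,(k+1)/d)$, and the $j$-th contains $v_j$ in its interior. We obtain a rational primitive major with $\tau\ell_j=v_j$, $\tau v_j=v_{j-1}$ and $\PP=\{v_0,\dots,v_k\}$.

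Put $e_j=\{v_{j-1},v_j\}$ and $e_0=0$. For $i<j$, the pair $\{v_i,v_j\}$ is separated exactly by $\ell_j$ and, if $i\ge1$, by $\ell_i$. Thurston's algorithm therefore gives
$$\{v_i,v_j\}\mapsto e_i+\{v_i,v_j\}+e_j,\qquad\text{and in particular}\qquad e_j\mapsto2e_j+e_{j-1}.$$
This is one Jordan block of size $k$ on the span of the $e_j$, and the identity on the quotient. Hence $h(m)=\log2$ and $k(m)=\mu(m)=k$.
\end{example}

\section{The comparison of resolvents}\label{S:res}

\begin{proposition}\label{P:res}
There is $C_1=C_1(d)>0$ with the following property for all large $n$. Let $\md(m,m')\le d^{-n}$, and let $1<|z|\le d+1$ with $z$ outside the spectrum of $L$. Put
$$H=e^{C_1\log^2n}\max(1,\lambda/|z|)^n\,\|R(z)\|,\qquad Q(z)=\sum_{j<n}z^{-j-1}L'^j+z^{-n}R(z)L'^n .$$
If $H\le|z|^n/2$, then $z$ is outside the spectrum of $L'$, and
$$\|R'(z)\|\le2H,\qquad\|R'(z)-Q(z)\|\le2H^2|z|^{-n}.$$
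\end{proposition}

\begin{proof}
Write $\Delta=L'-L$. A direct computation gives $(z-L')Q=I-F$, where
$$F=z^{-n}\Delta R(z)L'^n=z^{-n}\Big(\sum_{j<n}z^{-j-1}\Delta L^jL'^n+z^{-n}\Delta L^nR(z)L'^n\Big).$$
By Lemma \ref{L:near} and two applications of Lemma \ref{L:short},
$$\|\Delta L^jL'^n\phi\|\le Cn\,\omega_{L'^{n-j}L'^j\phi}(d^{j-n})\le Cn^2\|L'^j\phi\| .$$
We also have $\|\Delta L^n\|\le Cn$ and $\|R(z)\|\ge1/(2d+1)$. Bounding $\|L'^j\|$ by Proposition \ref{P:mod}, we get $\|Q\|\le H$ and $\|F\|\le H|z|^{-n}\le1/2$ if $C_1$ is large. So $z-L'$ is onto. Being Fredholm of index zero, it is invertible, and $R'(z)=Q(I-F)^{-1}$.
\end{proof}

From now on we fix $m$ with $\lambda>1$.

\begin{proposition}\label{P:upper}
If $n$ is large and $\md(m,m')\le d^{-n}$, then
$$|\lambda'-\lambda|\le e^{C\log^2n}\lambda^{-n/k}.$$
\end{proposition}

\begin{proof}
Define $\delta>0$ by $\delta^k=e^{2C_1\log^2n}\lambda^{-n}$. If $|z-\lambda|=\delta$, or if $z\in[\lambda+\delta,d+1]$, then $\|R(z)\|\le C\delta^{-k}$ and $|z|^n\ge\lambda^n/2$. So Proposition \ref{P:res} applies, and
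\begin{equation}\label{E:circle}
\|R'(z)\|\le Ce^{-C_1\log^2n}\lambda^n .
\end{equation}
Since $\lambda'\le d$ is in the spectrum of $L'$, we get $\lambda'<\lambda+\delta$.

Suppose $\lambda'<\lambda-\delta$. By the maximum principle, \eqref{E:circle} also holds at $z=\lambda$. But for an eigenmetric $\rho$ of $m$, \eqref{E:DL} gives
$$\|(\lambda-L')\rho\|=\lambda^{-n}\|(L'-L)L^n\rho\|\le Cn\lambda^{-n}.$$
So $\|R'(\lambda)\|\ge c\lambda^n/n$, a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:loc}]
Choose $r\in(0,1/2)$ so that $\lambda^2<(\lambda-r)^3$ and the closed disk $D$ of radius $r$ about $\lambda$ meets the spectrum of $L$ only at $\lambda$. On $\partial D$, the quantity $H^2|z|^{-n}$ tends to $0$ uniformly as $n\to\infty$. Fix a large $n$ and apply Proposition \ref{P:res}. For all $m'$ near $m$, we get $\|R'(z)\|\le C$ on $\partial D$. Moreover, the spectral projection of $L'$ for $D$ is at distance less than $1$ from
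$$\frac1{2\pi i}\oint_{\partial D}Q(z)\,dz=\Big(\frac1{2\pi i}\oint_{\partial D}z^{-n}R(z)\,dz\Big)L'^n .$$
This operator has rank at most $\mu$, and it is injective on the range of the projection. So $L'$ has at most $\mu$ eigenvalues $\lambda_i'$ in $D$, counted with multiplicity. By continuity we may assume $|\lambda'-\lambda|<r/2$. In particular $\mu(m')\le\mu$.

The function $\prod_i(z-\lambda_i')R'(z)$ is holomorphic in $D$ and bounded by $C$. Since $|\lambda_i'|\le\lambda'$, we obtain
$$\|R'(\lambda'+\delta)\|\le C\delta^{-\mu}\qquad(0<\delta<r/2),$$
uniformly for $m'$ near $m$. Now let $m',m''$ be near $m$ with $\md(m',m'')\le d^{-n}$, where $n$ is any large integer. Applying Proposition \ref{P:res} to this pair, as in the first part of the previous proof, gives
$$\lambda''\le\lambda'+\big(e^{2C_1\log^2n}\lambda'^{-n}\big)^{1/\mu}.$$
The same holds with $m'$ and $m''$ exchanged. As $\lambda'$ and $\lambda''$ are as close to $\lambda$ as we wish, the H\"older estimate follows.

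The bound on $\mu$ is in Corollary \ref{C:mult}, and we have just seen that $\{h>0,\ \mu=1\}$ is open. For almost every $u$, all vertices of $m_u$ have dense orbits under all iterates of $\tau$. Finally, the open set $\{h>0\}$ is dense by Lemma \ref{L:zero}. Corollary \ref{C:mult} now gives the remaining claims.
\end{proof}

\section{The H\"older exponent of core entropy}\label{S:low}

It remains to show that Proposition \ref{P:upper} is sharp. If $m''$ is within $d^{-n}$ of $m$ and $\rho''$ is one of its eigenmetrics, then Proposition \ref{P:upper} and \eqref{E:DL} give, for large $n$,
\begin{equation}\label{E:approx}
\tfrac12\le(\lambda''/\lambda)^j\le2\quad(j\le2n),\qquad\|(L-\lambda'')\rho''\|\le Cn\lambda^{-n}.
\end{equation}

\subsection{Ends}
An \emph{end of order $j$} of a major is a closed arc $E$ of length $d^{-j}$ such that $\tau^r(E^\circ)$ contains no vertex for $0\le r<j$. Its interior $E^\circ$ is a cylinder $U_w$. Hence distinct ends of the same order have disjoint interiors, and $\tau^{j-1}$ maps both endpoints of $E$ to vertices of one leaf. If $j\ge2$, then $\tau E$ is an end of order $j-1$.

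The map $\pi_w$ is constant off $E^\circ$, and the maps given by the other words of length $j$ are constant on $E$. So an eigenmetric $\rho$ satisfies
\begin{equation}\label{E:end}
\rho(a,b)=\rho(a,p)+\rho(p,b),\qquad\rho(a,p)=\lambda^{-j}\rho(\tau^ja,\tau^jp)
\end{equation}
for $a\in E$, $p\in\partial E$ and $b\notin E^\circ$.

Let $e_j$ be the number of ends of order $j$. Regions and leaves are the nodes of a tree whose terminal nodes are regions, so $e_1\ge2$. A component of the preimage of an end of order $j$ is an end of order $j+1$, unless it has a vertex in its interior. There are at most $2(d-1)$ vertices, so
\begin{equation}\label{E:count}
e_{j+1}-2\ge d(e_j-2).
\end{equation}
The inequality is strict unless every critical value lies in the interior of an end of order $j$.

\begin{lemma}\label{L:good}
There are $y_0\in\T$ and $c>0$ such that $\rho''(v_l'',y_0)\ge c$ for all $l$, whenever $\rho''$ is an eigenmetric of a translate $m''$ close to $m$.
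\end{lemma}

\begin{proof}
The set $\mathcal K$ of eigenmetrics of $m$ is compact. Let $\psi_1,\dots,\psi_q$ be $1/4$-dense in it. For each $i$ and $l$, consider the set of $y$ such that $\psi_i(\tau^rv_l,\tau^ry)>1/3$ for some $r$. It is open. It is also dense, because every arc is eventually mapped onto $\T$, which has $\psi_i$-diameter $1$. Take $y_0$ in all these sets. By Lemma \ref{L:basic}(2), $\psi(v_l,y_0)>0$ for all $\psi\in\mathcal K$ and all $l$.

The $\rho''$ are equicontinuous by Lemma \ref{L:short}. By \eqref{E:approx}, their limits as $m''\to m$ belong to $\mathcal K$. The claim follows.
\end{proof}

\begin{lemma}\label{L:place}
For every large $n$ there are an integer $j\in[n+2,\,n+C\log n]$, a translate $m''$ with $\md(m,m'')\le d^{-n}/2$, and an eigenmetric $\rho''$ of $m''$ with the following property. Each $v_i''$ lies in the interior of an end $E_i$ of order $j$ of $m''$, and $\rho''(v_i'',p)\ge c\lambda^{-j}$ for $p\in\partial E_i$.
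\end{lemma}

\begin{proof}
By \eqref{E:approx} and \eqref{E:end}, the last condition follows from $\rho''(\tau^jv_i'',\tau^jp)\ge c$.

Consider the convex cone $\mathcal C=\{u\in(0,\infty)^s:\max u_i<2\min u_i\}$, on which $d^ru_i-u_l/d>0$ for all $r\ge0$. Fix $j$. For small $u\in\mathcal C$, no point $\tau^r(v_i+u_i)$ with $r\le j$ is a vertex of $m_u$. So the preimages of the vertices under $\tau^0,\dots,\tau^{j-1}$ move without collisions. Hence the ends of order $j$ of $m_u$ move continuously with $u$, and converge to ends of $m$ as $u\to0$. Let $e_j$ now denote their number, which does not depend on $u$. By \eqref{E:count} there are two cases.

\emph{Case 1: $e_j=2$ for all $j$.} For each $j$ and small $u\in\mathcal C$, every critical value of $m_u$ lies in the interior of an end of order $j$. Applying $\tau$ and letting $u\to0$, we see that $\PP$ is covered by the two limit ends of order $j$, for every $j$. So $\#\PP\le2$. By Lemma \ref{L:basic}(4), $\PP$ has exactly two points, and any eigenmetric of $m$ is positive on this pair. For large $j$, there is exactly one end of order $j$ near each of them.

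No point $x\in\PP$ is a vertex of $m$. Indeed, suppose $x\in\ell_l$. The end of order $j+1$ of $m_u$ near $x$ maps onto the end of order $j$ near $v_l$, whose interior contains $v_l+u_l$. So the former has the vertex $x+u_l/d$ in its interior, which is impossible.

It follows that each $v_i$ lies in the interior of a limit end $E_i$ of order $j=n+2$. For $p\in\partial E_i$, the points $\tau^jv_i$ and $\tau^jp$ are the two distinct points of $\PP$. We take $m''=m$.

\emph{Case 2: $e_j\to\infty$.} Fix $r_0$ with $6d^{2-r_0}<1/2$, and $j_0$ with $e_{j_0}>2dr_0$. A point lies in at most two ends of the same order. So one of the ends $E(u)$ of order $j_0$ has a limit $E$ disjoint from $\PP_{r_0}$. Since $y_0$ is not a critical value, there is $x_0\in E^\circ$ with $\tau^{j_0}x_0=y_0$.

Put $N=n+\lceil2\log_dn\rceil$ and $j=N+j_0$. Consider all $u$ such that
$$d^{-n}/8<u_i<d^{-n}/4,\qquad\tau^N(v_i+u_i)=x_0\qquad(1\le i\le s).$$
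They belong to $\mathcal C$. They form a product of arithmetic progressions of step $d^{-N}$, each with at least $n^2/9$ terms.

Let $E_i$ be the component of $\tau^{-N}(E(u))$ containing $v_i+u_i$. It is an end of order $j$ of $m_u$, unless $\tau^{N-q-1}E_i$ contains a vertex of the $l$-th leaf for some $l$ and some $0\le q<N$. In that case $\tau^q(v_l+u_l)\in E(u)$, so $q\ge r_0$, and
\begin{equation}\label{E:bad}
|\tau^{N-q}(v_i+u_i)-(v_l+u_l)|\le d^{-q}/2 .
\end{equation}

Let $u_i$ run through its $T$ values, with the other coordinates fixed. The difference in \eqref{E:bad} runs through a progression modulo $1$ whose step lies in $[d^{-q}/2,d^{-q}]$, also when $l=i$. So \eqref{E:bad} holds for at most $3(Td^{-q}+2)$ of these values. Summing over $i$, $l$ and $q\ge r_0$, the proportion of bad $u$ is at most
$$d^2\big(6d^{-r_0}+54N/n^2\big)<1 .$$
Take $m''=m_u$ for a good $u$. Then $\tau^jv_i''=y_0$, while $\tau^jp$ is a critical value of $m''$. Lemma \ref{L:good} completes the proof.
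\end{proof}

\subsection{Retracting the critical values}
With the notation of Lemma \ref{L:place}, let $m'$ be the translate whose $i$-th critical value $v_i'$ is the left endpoint of $E_i$. Then $\md(m',m'')\le2d^{-j}$ and $\md(m,m')\le d^{-n}$.

\begin{lemma}\label{L:gain}
If $n$ is large and $z>\max(\lambda',\lambda'')$, then
$$\rho''\ \ge\ c\lambda^{-j}R'(z)\one-Cj\lambda^{-j}\one .$$
\end{lemma}

\begin{proof}
Put $W=\tau^{-1}(\bigcup E_i^\circ)$. Let $\beta\in\BB$ be the indicator of the non-degenerate pairs which meet $W$. Let $\chi$ be the indicator of the pairs separated by a leaf of $m'$.

Suppose $x,y\notin W$. As the leaves slide from $m''$ to $m'$, their vertices stay in $W$ until the last moment. By continuity, $L'\rho''(x,y)$ is obtained from the expression \eqref{E:chain} for $L''\rho''(x,y)$ by replacing each $v_i''$ by $v_i'$. No term increases. This follows from \eqref{E:end}, and from the fact that $v_i'=v_l'$ when $E_i=E_l$. If $\chi(x,y)=1$, then $x,y$ are also separated by $m''$, and the first term decreases by at least $c\lambda^{-j}$.

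For arbitrary pairs we have $\|(L''-L')\rho''\|\le Cj\lambda^{-j}$, by \eqref{E:DL}. Therefore
\begin{equation}\label{E:gain}
(z-L')\rho''\ge(L''-L')\rho''\ge c\lambda^{-j}\chi-Cj\lambda^{-j}\beta .
\end{equation}
We apply the positive operator $R'=R'(z)$ to this inequality. Since $L'\one\le\one+d\chi$, we have
$$d\,R'\chi\ge(z-1)R'\one-\one .$$

Next, $\tau^{j-1}v_i'$ is a vertex of $m''$. So $\tau^{r+1}v_i'$ is not interior to an end of order $j$ of $m''$ when $r<j-1$; that is, $\tau^rv_i'\notin W$. Each point of a chain belongs to at most two pieces. Counting the cuts which produce points of $W$, we get
$$L'^N\beta\le2\cdot\one+2d\sum_{j-1\le r<N}L'^{N-r-1}\one,\qquad\text{hence}\qquad R'\beta\le C\one+Cz^{-j}R'\one .$$
Substitute both estimates in \eqref{E:gain}, and note that $jz^{-j}\to0$.
\end{proof}

\begin{proposition}\label{P:lower}
For all large $n$ we have $\max(|\lambda'-\lambda|,|\lambda''-\lambda|)\ge n^{-C}\lambda^{-n/k}$.
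\end{proposition}

\begin{proof}
Recall that $\lambda^{-j}\ge n^{-C}\lambda^{-n}$. Lemma \ref{L:gain} gives
$$\frac1{z-\lambda'}\le\|R'(z)\|\le C\lambda^j\qquad\text{for all }z>\max(\lambda',\lambda'').$$
Thus $\lambda''-\lambda'\ge c\lambda^{-j}$, which settles the case $k=1$.

Let $k\ge2$. Put $\zeta=n\lambda^{-n/k}$ and $z=\lambda+\zeta$. If $z\le\max(\lambda',\lambda'')$ we are done, so assume otherwise.

The real function $\psi=R(z)\Pi\one$ lies in the range of $\Pi$ and has norm at most $C\zeta^{-k}$. On this range, $L^{-n}$ has norm at most $Cn^{k-1}\lambda^{-n}$. So by \eqref{E:DL},
$$\|(L'-L)\psi\|\le Cn^k\lambda^{-n}\zeta^{-k}=C .$$
Hence $(z-L')\psi=\Pi\one-(L'-L)\psi\le C\one$, and therefore $\psi\le CR'(z)\one$. Insert this in Lemma \ref{L:gain} and apply the positive operator $P$. Since $P\psi=P\one/\zeta$, we obtain
$$P\rho''\ge(c/\zeta-Cj)\lambda^{-j}P\one,\qquad\text{so}\qquad\|P\rho''\|\ge n^{-C}\lambda^{-n(k-1)/k}.$$
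On the other hand, $P\rho''=\Pi(L-\lambda)^{k-1}\rho''$, and \eqref{E:approx} gives
$$\|P\rho''\|\le C|\lambda''-\lambda|^{k-1}+Cn\lambda^{-n}.$$
Comparing the two bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exp}]
If $h(m)=0$, Lemma \ref{L:zero} gives $\osc(m,\eps)\ge c/\log(1/\eps)$, so the limit and $\alpha(m)$ are both zero. If $h(m)>0$, Propositions \ref{P:upper} and \ref{P:lower} give
$$n^{-C}\lambda^{-n/k}\le\osc(m,d^{-n})\le e^{C\log^2n}\lambda^{-n/k}$$
for all large $n$. Since $\lambda^{-n/k}=(d^{-n})^{h(m)/(k\log d)}$ and $\osc$ is monotone in $\eps$, the formula follows. The assertions about $k(m)$ are Corollary \ref{C:mult} and Example \ref{X:jordan}.
\end{proof}

\begin{thebibliography}{Ga2}

\bibitem[BR]{BR} O.~F. Bandtlow, H.~H. Rugh, \emph{Entropy-continuity for interval maps with holes}, arXiv:1510.06043.

\bibitem[DS]{DS} D. Dudko, D. Schleicher, \emph{Core entropy of quadratic polynomials}, with an appendix by W. Jung, Arnold Math. J. 6 (2020), 333--385.

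\bibitem[Ga1]{Ga1} Y. Gao, \emph{On Thurston's core entropy algorithm}, Trans. Amer. Math. Soc. 373 (2020), 747--776.

\bibitem[Ga2]{Ga2} Y. Gao, \emph{Continuity of biaccessibility dimension for polynomials}, arXiv:2610.22870.

\bibitem[GT]{GT} Y. Gao, G. Tiozzo, \emph{The core entropy for polynomials of higher degree}, J. Eur. Math. Soc. 24 (2022), 2555--2603. Numbering follows arXiv:1703.08703.

\bibitem[HS]{HS} M. Hassler, D. Schleicher, \emph{H\"older continuity of core entropy for non-recurrent quadratic polynomials}, arXiv:2403.18109.

\bibitem[Ju]{Ju} W. Jung, \emph{Core entropy and biaccessibility of quadratic polynomials}, arXiv:1401.4792.

\bibitem[Ke]{Ke} J. Kewarth, \emph{The local H\"older exponent of core entropy}, arXiv:2611.36712.

\bibitem[KL]{KL} G. Keller, C. Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999), 141--152.

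\bibitem[Nu]{Nu} R.~D. Nussbaum, \emph{The radius of the essential spectrum}, Duke Math. J. 37 (1970), 473--478.

\bibitem[Th]{Th} W.~P. Thurston, H. Baik, Y. Gao, J.~H. Hubbard, K. Lindsey, Tan Lei, D.~P. Thurston, \emph{Degree-$d$-invariant laminations}, in: What's Next? The Mathematical Legacy of William P. Thurston, Ann. of Math. Stud. 205, Princeton Univ. Press, 2020.

\bibitem[Ti1]{Ti1} G. Tiozzo, \emph{Continuity of core entropy of quadratic polynomials}, Invent. Math. 203 (2016), 891--921.

\bibitem[Ti2]{Ti2} G. Tiozzo, \emph{The local H\"older exponent for the entropy of real unimodal maps}, arXiv:1707.01575.

\end{thebibliography}

\end{document}
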